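\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BF}{\mathrm{BF}}
\newcommand{\astar}{\alpha_*}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\proofstep}[1]{\par\medskip\noindent\emph{#1}\ }
\allowdisplaybreaks[1]

\title[Unique contact and convexity in the Alzer--Berg problem]{On the Alzer--Berg problem: unique boundary contact and convexity of the Bernstein region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Krasniqi showed that $(1+a/x)^{x+b}$ is a Bernstein function exactly when $-1<b\le0$ and $0<a\le A(b)$, for a continuous increasing function $A$.
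He conjectured that the Laplace density at $a=A(b)$ has a single positive zero, of order two.
We prove this conjecture, together with the endpoint case $b=0$ observed numerically by Berg, Massa and Peron.
It follows that $A$ is real analytic and is determined by two tangency equations in an explicit range, without a global positivity condition.
We then prove that $A''<0$, so the Bernstein region is convex.
We also obtain the optimal constant in the necessary condition $a-b\le\mathrm{const}$, explicit two-sided bounds for $A$ and $A'$, and the asymptotics of the boundary and of the contact point at both endpoints.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and the Alzer--Berg problem}
A smooth function $f$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$.
The nonnegative functions with completely monotone derivative form the class $\BF$ of \emph{Bernstein functions}; see \cite{SSV}.
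Put
\[
F_{a,b}(x)=\left(1+\frac ax\right)^{x+b},\qquad a>0,\quad b\in\R,\quad x>0.
\]
The problem of Alzer and Berg \cite[p.~458]{AB} is to decide when $e^a-F_{a,b}$ is completely monotone or, equivalently, when $F_{a,b}\in\BF$.

\subsection{The one-parameter problem and the two-parameter boundary}
For $b=0$ the admissible values of $a$ form an interval $(0,\astar]$; see Berg \cite{Berg}.
Shemyakova, Khashin and Jeffrey \cite{SKJ} computed $\astar\approx2.299656443$.
Berg, Massa and Peron \cite{BMP} reduced this case to the positivity of an entire Laplace density.
They found numerically that the critical density has one double zero, near $5.27$, and that for $a>\astar$ the least positive zero is simple and decreases with $a$ \cite[Theorem~1.7(iii),(v)]{BMP}.

The closest earlier work is that of Krasniqi \cite{K}, who proved that
\begin{equation}\label{eq:region}
F_{a,b}\in\BF\quad\Longleftrightarrow\quad -1<b\le0\ \text{ and }\ 0<a\le A(b),
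\end{equation}
where $A$ is continuous and strictly increasing, and
\begin{equation}\label{eq:old}
\astar(1+b)\le A(b)<\min\bigl\{K_0+b,\ 2(1+b)+2\sqrt{1+b}\bigr\},\qquad K_0\approx2.953.
\end{equation}
He characterized $A(b)$ as the value of $a$ at which the density vanishes somewhere and is nonnegative on the whole half-line.
Differentiability of $A$ was left open.
His Conjecture~23 states that, for $-1<b<0$, the zero is unique and of order two.
He also asked for the endpoint asymptotics and for effective bounds on $A'$ \cite[Section~9, Problems~2 and~4]{K}.

\subsection{Main results and scope}
Our first result, Theorem~\ref{thm:contact}, proves the conjecture for all $-1<b\le0$.
It also removes the global positivity condition: $A(b)$ is the only $a\le7/3+b$ for which the density has a multiple positive zero, and the only $a>0$ for which its least positive zero is multiple.
At $b=0$ this proves the two observations from \cite{BMP} quoted above, apart from the decimal value.
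The boundary is real analytic and satisfies $A(b)\le\astar+b$, so $K_0$ in \eqref{eq:old} can be replaced by the optimal constant $\astar$.

Our second result, Theorem~\ref{thm:concave}, goes beyond the conjecture:
\[
A''(b)<0\qquad(-1<b\le0).
\]
Thus the set of pairs in \eqref{eq:region} is convex.

Finally, Theorems~\ref{thm:bounds} and~\ref{thm:asymptotics} answer the two further questions.
With $\delta=1+b$ and $L=\log(1/\delta)$, they give
\[
\frac L2+1<\frac{A(b)}\delta<\frac L2+1+2\log(2L+11)\qquad(-1<b\le0)
\]
and $A(b)=\frac\delta2\bigl(L+3\log L+o(1)\bigr)$ as $b\downarrow-1$.
Neither side of \eqref{eq:old} has this order of magnitude.

\subsection{Organization and notation}
We write $c=-b$ and $k=a+c$, and keep the meaning of $\delta$ and $L$.
An integral without limits is taken over $0<s<1$.
Section~\ref{sec:known} states what we use from \cite{K}.
Sections~\ref{sec:minimum} and~\ref{sec:moments} contain the auxiliary results for the contact theorem, which is proved in Section~\ref{sec:contact}.
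Section~\ref{sec:concave} proves concavity, Section~\ref{sec:bounds} gives the bounds and asymptotics, and Section~\ref{sec:problems} lists what remains open.

\section{The Laplace density}\label{sec:known}
Let $g_i(t)=\int s^ie^{-st}\dd s$ and $g=ag_1+cg_0$.
With $*$ denoting convolution on $[0,\infty)$, define
\[
m_{a,c}=\sum_{n=1}^\infty\frac{(-1)^{n+1}}{n!}\,g^{*n},\qquad D_{a,c}(t)=e^tm_{a,c}(t).
\]
We usually omit the subscripts; primes on $m$ and $D$ denote $t$-derivatives.
On compact sets $|g^{*n}(t)|\le K^n|t|^{n-1}/(n-1)!$ for some $K$, so both functions are entire in $(a,c,t)$.
For $a,y>0$ and $c\ge0$, termwise integration gives
\begin{equation}\label{eq:laplace}
e^a-F_{a,-c}(ay)=e^a\int_0^\infty e^{-yt}m_{a,c}(t)\dd t.
\end{equation}
For $0\le c<1$ and $k<3$ these are the densities of \cite{K}.

\begin{proposition}[Results of Krasniqi]\label{prop:known}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
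\item We have $2<\astar<7/3$.
The equivalence \eqref{eq:region} holds with a continuous function $A$ such that $A(0)=\astar$, $A(-1+)=0$ and $A(b)\ge\astar\delta$.
On $[0,\infty)$, the function $D_{a,-b}$ is positive if $0<a<A(b)$, and is nonnegative with at least one positive zero if $a=A(b)$.
\item If $a>0$, $0\le c<1$ and $k<3$, then $D(t)\to\infty$ as $t\to\infty$, and
\begin{equation}\label{eq:spectral}
\begin{aligned}
D''(t)&=e^{-a}\int(1-s)^2w(s)e^{(1-s)t}\dd s,\\
w(s)&=\frac1\pi\left(\frac s{1-s}\right)^{as+c}\sin\bigl(\pi(as+c)\bigr).
\end{aligned}
\end{equation}
\item With $\xi=a/2+c-1$,
\begin{equation}\label{eq:initial}
D(0)=1+\xi,\quad D'(0)=-\frac{a+6\xi(1+\xi)}{12},\quad D''(0)=\frac{\xi(a-2+2\xi^2)}{12}.
\end{equation}
\item With $Q(t)=tg(t)=c-ke^{-t}+ag_0(t)$,
\begin{equation}\label{eq:convolution}
\partial_am=g_1-g_1*m,\qquad\partial_cm=g_0-g_0*m,\qquad tm=Q-Q*m.
\end{equation}
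\end{enumerate}
\end{proposition}
In \cite{K}, part (a) is contained in Proposition~6 and Theorems~11 and~17, part (b) in Proposition~3 and Lemma~5, and part (d) in Lemma~13.
Part (c) restates the first coefficient formulas of Section~3.3 there.
The identities in (c) and (d) extend to all parameters by analyticity.
By \eqref{eq:region} and \eqref{eq:laplace}, $D_{a,-b}$ takes negative values whenever $a>A(b)$.

\section{A single minimum of the density}\label{sec:minimum}
We remove the sign changes of $w$ by first-order differential operators, as in the proof of Laguerre's rule of signs \cite[Part~V, Chapter~1]{PS}.
For $k>2$ the weight has two sign changes, and quantitative estimates are needed as well.

\begin{proposition}[Single minimum]\label{prop:minimum}
Let $0\le c<1$ and $2(1-c)\le a\le7/3-c$.
Then there is $t^\circ>0$ such that $D'<0$ on $[0,t^\circ)$, $D'(t^\circ)=0$, and $D''>0$ on $[t^\circ,\infty)$.
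\end{proposition}
\begin{proof}
Put $\lambda_i=(k-i)/a$ for $i=1,2$, and $\theta=as+c$.
The operator $\partial_t-\lambda_i$ multiplies the integrand in \eqref{eq:spectral} by $(i-\theta)/a$.
Since $(1-\theta)(2-\theta)\sin\pi\theta\ge0$ on $(0,3)$,
\begin{equation}\label{eq:two}
(\partial_t-\lambda_1)(\partial_t-\lambda_2)D''>0.
\end{equation}
Also, $G=(\partial_t-\lambda_1)D''$ is a positive multiple of
\begin{equation}\label{eq:G}
\int_c^k(1-\theta)\sin(\pi\theta)\,(\theta-c)^\theta(k-\theta)^{2-\theta}e^{(k-\theta)t/a}\dd\theta.
\end{equation}
The integrand is nonnegative for $\theta\le2$, so $G>0$ everywhere if $k\le2$.

\proofstep{Positivity of $G$ for $k>2$ and $t\ge6a$.}
Let $\eta=k-2\in(0,1/3]$ and $E(\theta)=(\theta-1)(\theta-c)^\theta$.
For $\theta>1$ the logarithmic derivative of $E$ increases with $c$, so
\[
\frac{E'(\theta)}{E(\theta)}\le1+\frac2{\theta-1}+\log(\theta-1).
\]
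The right-hand side decreases on $(1,3)$.
It is less than $9/2$ at $\theta=3/2$ and equals $3$ at $\theta=2$.
Divide \eqref{eq:G} by $E(2)e^{\eta t/a}$ and substitute $\theta=2\mp h$.
Since $(\eta+h)^h\ge e^{-1/e}>2/3$, the interval $(3/2,2)$ contributes at least
\[
\frac23\int_0^{1/2}e^{3h/2}\sin(\pi h)\dd h\ge\frac23\left(\frac1\pi+\frac3{2\pi^2}\right)>\frac3{10}.
\]
The contribution of $(2,k)$ has absolute value at most
\[
\int_0^\eta\pi he^{-3h}(\eta-h)^{-1/3}\dd h\le\frac\pi{3e}\cdot\frac32\eta^{2/3}<\frac\pi{4e}<\frac3{10}.
\]
Hence $G(t)>0$.

\proofstep{The first critical point.}
The hypotheses give $0\le\xi<2/3$, so $D'(0)<0$.
As $D\to\infty$, the derivative $D'$ has a least positive zero $t^\circ$.
There are points $t_1<t^\circ$, arbitrarily close to $t^\circ$, with $D''(t_1)>0$.
If $G>0$ on $[t_1,\infty)$ for one of them, then $e^{-\lambda_1t}D''$ increases there and the proposition follows.
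This leaves only the case $k>2$, $t^\circ\le6a$.

In that case suppose $D''(z)\le0$ for some $z\ge t^\circ$.
By \eqref{eq:two}, the derivative of $e^{-\lambda_2t}D''$ can change sign only from negative to positive.
The maximum of $e^{-\lambda_2t}D''$ on $[0,z]$ is therefore attained at an endpoint.
It is positive, so it is attained at $0$.
Thus $D''(0)>0$ and
\begin{equation}\label{eq:twenty}
-D'(0)=\int_0^{t^\circ}D''(t)\dd t\le aD''(0)\frac{e^{6\eta}-1}\eta<20aD''(0),
\end{equation}
because $3(e^2-1)<20$.
On the other hand, $a=2(1+\eta-\xi)$ and $6/a>5/2$, so \eqref{eq:initial} gives
\[
\begin{aligned}
\frac{12}a\bigl(-D'(0)-20aD''(0)\bigr)
&\ge1+\tfrac52\xi(1+\xi)-40\xi\left(\tfrac13-\xi+\xi^2\right)\\
&=\left(1-\tfrac32\xi\right)\left(1-\tfrac{28}3\xi+\tfrac{80}3\xi^2\right)+\tfrac{11}6\xi^2.
\end{aligned}
\]
The quadratic factor has negative discriminant, so this is positive.
That contradicts \eqref{eq:twenty}.
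\end{proof}

\section{Moment identities at a contact point}\label{sec:moments}
\subsection{An auxiliary function with one sign change}
Define
\[
\omega(s)=\omega(s,t)=\int_0^te^{-s(t-v)}m(v)\dd v-e^{-st},\qquad\omega_i=\int s^i\omega\dd s,
\]
and
\[
X=-\omega(0),\qquad Y=\omega(1),\qquad R=\omega_0-\omega_1,\qquad J=\omega_1-\omega_2.
\]
Then $\partial_t\omega=m-s\omega$, and \eqref{eq:convolution} becomes
\begin{equation}\label{eq:omega}
\partial_am=-\omega_1,\qquad\partial_cm=-\omega_0,\qquad tm=cX+kY-a\omega_0.
\end{equation}
We call $(a,c,t)$ a \emph{first contact} if $a>0$, $0\le c<1$, $m>0$ on $[0,t)$ and $m(t)=m'(t)=0$.
Nothing is assumed about $m$ beyond $t$.

\begin{lemma}[Contact identities]\label{lem:moments}
At a first contact, $\omega$ has the sign of $s-s_0$ for some $s_0\in(0,1)$.
In particular $X,Y>0$.
Moreover,
\begin{equation}\label{eq:moments}
a\omega_1=kY,\qquad aR=cX,\qquad tm''(t)=aJ>0,
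\end{equation}
and
\begin{equation}\label{eq:tlower}
t>\frac{10}3,\qquad\frac ka<\frac{2e^t}{t^3}.
\end{equation}
\end{lemma}
\begin{proof}
At the contact, $\partial_t\omega=-s\omega$ and $\partial_t^2\omega=s^2\omega$.
The last identity in \eqref{eq:omega} and its first two $t$-derivatives read
\[
0=cX+kY-a\omega_0,\qquad0=-kY+a\omega_1,\qquad tm''=kY-a\omega_2.
\]
These give the equalities in \eqref{eq:moments}.

The function $e^{st}\omega(s)=\int_0^te^{sv}m(v)\dd v-1$ is strictly increasing and convex in $s$.
If $\omega(0)\ge0$, then $R>0\ge cX$.
If $\omega(1)\le0$, then $R<0\le cX$.
Both contradict $aR=cX$, so $s_0$ exists.
Since $\int(s-s_0)(1-s)\omega\dd s>0$, we get $J>s_0R\ge0$.

By convexity, $\omega(s)<sYe^{(1-s)t}$ on $(0,1)$.
Hence
\[
1\le\frac ka=\frac{\omega_1}Y<\int s^2e^{(1-s)t}\dd s=\frac{2(e^t-1-t-t^2/2)}{t^3}.
\]
The integral increases with $t$ and is less than $1$ at $t=10/3$, since $e^{10/3}<767/27$.
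This proves \eqref{eq:tlower}.
\end{proof}

\subsection{Motion of the least zero}
The next two lemmas adapt \cite[Proposition~21 and Lemma~14]{K} to densities that need not be nonnegative.

\begin{lemma}[Continuation of a first contact]\label{lem:continuation}
Through every first contact $(a_0,c_0,t_0)$ passes a real-analytic curve $(a(b),-b,t(b))$ of solutions of $m=m'=0$, defined for $b$ near $-c_0$.
Its points with $b\le0$ are first contacts, and at these points
\begin{equation}\label{eq:ode}
\frac{\mathrm da}{\mathrm db}=\frac{\omega_0}{\omega_1}=1+\frac{cX}{kY},\qquad
\frac{\mathrm d}{\mathrm db}\,\frac at=\frac R{tJ}.
\end{equation}
\end{lemma}
\begin{proof}
The Jacobian of $(m,m')$ with respect to $(a,t)$ is $-\omega_1m''\ne0$, so the analytic implicit-function theorem applies.
For small $h>0$, the inequalities $m>0$ on $[0,t_0-h]$ and $m''>0$ on $[t_0-h,t_0+h]$ persist for nearby parameters.
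Hence $t(b)$ remains the least zero.

Let a dot denote $\mathrm d/\mathrm db$.
Differentiating $m=0$ and $m'=0$ gives $\omega_1\dot a=\omega_0$ and $m''\dot t=\omega_1-\dot a\omega_2=\dot aJ-R$.
Now use \eqref{eq:moments}.
\end{proof}

\begin{lemma}[Monotonicity of the least zero]\label{lem:least}
Let $a>0$ and $0\le c<1$.
If $m_{a,c}$ has least positive zero $z$, then $m_{a',c}$ has a zero in $(0,z)$ for every $a'>a$.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality shows that $g_0/g_1$ increases.
Hence $Q/g_1=t(a+cg_0/g_1)$ is strictly increasing, and by \eqref{eq:convolution}
\[
(g_1*m)(z)>\frac{g_1(z)}{Q(z)}(Q*m)(z)=g_1(z).
\]
Thus $\partial_am(z)<0$, which proves the claim for $a'$ close to $a$.
For each $T$, the closed set $\{a>0:\min_{[0,T]}m_{a,c}\le0\}$ therefore contains a right neighborhood of each of its points.
So it is empty or a half-line, and the claim follows for all $a'>a$.
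\end{proof}

\section{The boundary-contact theorem}\label{sec:contact}
\begin{theorem}[Unique quadratic contact]\label{thm:contact}
Let $-1<b\le0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $D_{A(b),-b}$ has exactly one positive zero $t_b$, and this zero has order two.
The function decreases on $[0,t_b]$ and is strictly convex on $[t_b,\infty)$.
\item The functions $A$ and $b\mapsto t_b$ are real analytic on $(-1,0]$, extend analytically across $0$, and satisfy \eqref{eq:ode}.
We have $A'(0)=1$, while $A'(b)>1$ and $A(b)<\astar+b$ for $b<0$.
\item If $A(b)<a\le7/3+b$, then $D_{a,-b}$ has exactly two positive zeros, both simple.
Consequently $(A(b),t_b)$ is the only solution of
\[
D_{a,-b}(t)=D'_{a,-b}(t)=0,\qquad0<a\le\tfrac73+b,\quad t>0.
\]
\item For every $a>A(b)$, the least positive zero of $D_{a,-b}$ is simple.
It is a strictly decreasing function of $a$.
\end{enumerate}
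\end{theorem}
\begin{proof}
\proofstep{Uniqueness and analyticity.}
The set $\mathcal B=\{b\in(-1,0]:A(b)-b<7/3\}$ is relatively open and contains $0$.
For $b\in\mathcal B$, Proposition~\ref{prop:minimum} applies at $a=A(b)$, because $A(b)>2\delta$.
Every positive zero of the nonnegative function $D$ is a critical point.
This proves (i) on $\mathcal B$.

Near such a point, the curve of Lemma~\ref{lem:continuation} satisfies $2\delta<a(b)<7/3+b$.
For $b\le0$, Proposition~\ref{prop:minimum} shows that its multiple zero is the global minimum of $D$.
Hence $a(b)=A(b)$ by Proposition~\ref{prop:known}(a).
Thus $A$ and $t_b$ are analytic on $\mathcal B$, and $A'\ge1$ there by \eqref{eq:ode}, with equality only at $b=0$.

On the component $(b_1,0]$ of $\mathcal B$ we obtain $A(b)-b\le\astar$.
If $b_1>-1$, continuity and $\astar<7/3$ would give $b_1\in\mathcal B$.
So $\mathcal B=(-1,0]$, and (i) and (ii) follow.
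In the range of (iii), the single minimum of $D$ is negative, while $D(0)>0$ and $D\to\infty$.
This proves (iii).

\proofstep{The least zero for large $a$.}
Monotonicity is Lemma~\ref{lem:least}.
By (iii), it remains to show that the set $S$ of pairs $(a,c)$ with $k\ge7/3$ that have a first contact is empty.
Also by (iii), $k>7/3$ on $S$.

First, $c$ is bounded away from $1$ on $S$.
Formula \eqref{eq:spectral} extends to $a=c=1$ by dominated convergence, and there $w\le0$.
Hence \eqref{eq:initial} gives $D_{1,1}(10/3)\le\frac32-\frac{11}{24}\cdot\frac{10}3<0$.
By continuity and Lemma~\ref{lem:least}, $D_{a,c}$ has a zero in $(0,10/3)$ for all $a\ge1$ once $c$ is close to $1$.
By \eqref{eq:tlower}, such pairs are not in $S$.

Suppose $(a_0,c_0)\in S$, and let $S_0=S\cap\{a\le a_0\}$.
At a limit point of $S_0$ we have $c<1$ and $a>A(-c)$, so the density takes a negative value.
The contact points along an approximating sequence are therefore bounded.
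At a limit $t$ of them, $m(t)=m'(t)=0$ and $m\ge0$ on $[0,t]$, so the least zero of $m$ is multiple.
Thus $S_0$ is compact.
Apply Lemma~\ref{lem:continuation} at a point of $S_0$ with largest $c$.
Since $\mathrm da/\mathrm dc\le-1$, we obtain points of $S_0$ with larger $c$, a contradiction.
\end{proof}

\section{Strict concavity of the boundary}\label{sec:concave}
From now on all quantities are evaluated at $a=A(b)$, $c=-b$, $t=t_b$.
We write $\rho=A'(b)=\omega_0/\omega_1\ge1$.

\subsection{A factorization}
\begin{lemma}[Coefficient ratios]\label{lem:factor}
We have $\omega(s)=(s-s_0)\psi(s)$, where $\psi(s)=\sum_{n\ge0}\psi_n(1-s)^n$, $\psi_n>0$, and
\begin{equation}\label{eq:ratios}
\frac t{n+2}\le\frac{\psi_{n+1}}{\psi_n}\le\frac t{n+1}.
\end{equation}
The number $\bar t=(1-s_0)t$ satisfies $\bar t>3$ and $2\rho\le\bar t+1$.
\end{lemma}
\begin{proof}
Since $\omega(s_0)=0$, we have $\omega(s)=e^{-st}\int_0^t(e^{sv}-e^{s_0v})m(v)\dd v$.
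Insert $e^{sv}-e^{s_0v}=(s-s_0)\int_0^ve^{sz+s_0(v-z)}\dd z$, and put $u=t-z$ and $h=v-z$.
This gives
\[
\psi(s)=e^{-t}\int_0^te^{(1-s)u}Z(u)\dd u,\qquad Z(u)=\int_0^ue^{-(1-s_0)h}D(t-u+h)\dd h.
\]
The function $Z$ increases, because $D$ is nonnegative and decreasing on $[0,t]$.
Now $(n+1)\psi_{n+1}/\psi_n$ is the mean of $u$ for the weight $u^nZ(u)$ on $[0,t]$.
It is at most $t$, and at least the mean $t(n+1)/(n+2)$ for the weight $u^n$.
This proves \eqref{eq:ratios}.
In particular, $\psi(s)\le\psi_0e^{(1-s)t}$ and $\psi'+t\psi\ge0$ on $[0,1]$.

Suppose $\bar t\le3$.
Discard the negative part of $\omega$, put $s=s_0+(1-s_0)u$, and use $Y=(1-s_0)\psi_0$.
Then
\[
\frac{\omega_1}Y\le(1-s_0)\int_0^1\bigl(s_0+(1-s_0)u\bigr)ue^{3(1-u)}\dd u\le\frac9{10}(1-s_0^2),
\]
because $(e^3-4)/9<9/5$ and $(2e^3-17)/27<9/10$.
This contradicts $\omega_1/Y=k/a\ge1$.
Finally, integration by parts gives
\[
0\le\int(s-s_0)^2(\psi'+t\psi)\dd s=(1-s_0)Y-s_0X-2\omega_0+t(\omega_1-s_0\omega_0).
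\]
Since $Y\le\omega_1\le\omega_0$, it follows that $2\omega_0\le(1+\bar t\,)\omega_1$.
\end{proof}

\subsection{The second derivative}
Put $\ell(s)=\log((1-s)/s)$ and
\[
I_0=\frac1{\omega_0}\int(1-\rho s)^2\omega\dd s,\qquad I_1=\frac1{\omega_0}\int(1-\rho s)^2\ell\,\omega\dd s.
\]
\begin{lemma}[A criterion for concavity]\label{lem:criterion}
We have $A''(b)<0$ provided that, for some $\tau>0$,
\begin{equation}\label{eq:criterion}
\tau I_0-I_1>\frac{a\tau^2}{2t}(\rho-1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal D=\rho\,\partial_a-\partial_c$, with $\rho$ frozen at the point considered.
Differentiate $m=0$ twice along the boundary and use $\dot t=-\mathcal Dm'/m''$.
This yields
\[
\omega_1A''=\mathcal D^2m-(\mathcal Dm')^2/m''.
\]
Here $\mathcal Dm'=\rho\omega_2-\omega_1=\omega_0I_0/\rho$.
With $f=g_0-\rho g_1$, \eqref{eq:convolution} gives $\mathcal D^2m=f*f*m-f*f$.

The Laplace transform $\widehat f(y)=(1+\rho y)\log(1+1/y)-\rho$ is holomorphic off $[-1,0]$, vanishes at infinity, and has at most logarithmic singularities at the endpoints.
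Its boundary values at $-s\pm i0$ are $(1-\rho s)(\ell\mp i\pi)-\rho$.
Cauchy's formula for $\widehat f^{\,2}$ therefore gives
\[
(f*f)(u)=2\int(1-\rho s)\bigl[(1-\rho s)\ell-\rho\bigr]e^{-su}\dd s.
\]
Since $\int(1-\rho s)\omega\dd s=0$, we get $\mathcal D^2m=2\omega_0I_1$.
Using \eqref{eq:moments}, we conclude that
\[
\frac{A''}\rho=2I_1-\frac{I_0^2}N,\qquad N=\frac{\rho^2m''}{\omega_0}=\frac at(\rho-1-I_0)>0.
\]
If $I_0\le0$, then \eqref{eq:criterion} gives $I_1<0$.
If $I_0>0$, it gives $2I_1<2\tau I_0-\tau^2N\le I_0^2/N$.
In both cases $A''<0$.
\end{proof}

\subsection{Convexity of the Bernstein region}
We verify the criterion by expanding $\omega$ in powers of $1-s$.
The coefficients change sign once, and the logarithm in $I_1$ turns into the harmonic numbers $H_n=1+\frac12+\dots+\frac1n$, with $H_0=0$.

\begin{theorem}[Strict concavity]\label{thm:concave}
For every $-1<b\le0$ we have $A''(b)<0$.
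In particular, the set $\{(a,b):a>0,\ F_{a,b}\in\BF\}$ is convex, and $A(b)/(1+b)$ is strictly decreasing.
\end{theorem}
\begin{proof}
\proofstep{The sign change.}
Write $\omega(s)/\omega_0=\sum_{n\ge0}p_n(n+1)(1-s)^n$, and let $q=a/k\in(0,1]$.
Then
\[
\sum p_n=1,\qquad\sum\frac{\rho\,p_n}{n+2}=1,\qquad p_0=\frac q\rho.
\]
By the definition of $\omega$, $p_n$ has the sign of $\int_0^t(1-v/t)^nD(v)\dd v-1$, which decreases to $-1$ as $n\to\infty$.
So there is $j\ge1$ with $p_n>0$ for $n<j$ and $p_n\le0$ for $n\ge j$.
For $n\ge1$, $p_n$ also has the sign of $(1-s_0)\psi_n-\psi_{n-1}$.
Hence $j-1<\bar t\le j+1$ by \eqref{eq:ratios}.
Put $M=j+2$ and $\zeta=\rho/M$.
Lemmas~\ref{lem:moments} and~\ref{lem:factor} give
\begin{equation}\label{eq:constraints}
j\ge3,\qquad\zeta\le\tfrac12,\qquad t\ge\max\left\{\tfrac{10}3,\ j-1,\ 2\rho-1\right\}.
\end{equation}

\proofstep{Reduction to nonnegative weights.}
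Let
\[
W_n=(n+1)\int(1-\rho s)^2(1-s)^n\dd s=1-\frac{2\rho}{n+2}+\frac{2\rho^2}{(n+2)(n+3)}>0.
\]
Differentiation of the beta integral shows that
\[
\int s^i(1-s)^n\ell\dd s=(H_n-H_i)\int s^i(1-s)^n\dd s.
\]
It follows that
\begin{equation}\label{eq:Isums}
I_0=\sum p_nW_n,\qquad I_1=\sum p_n\left(H_n-\tfrac32\right)W_n+\tfrac12.
\end{equation}
Define
\[
\nu_n=p_n\left(\frac\rho{n+2}-\zeta\right)=\frac{\rho\,p_n(j-n)}{M(n+2)}\ge0,\qquad y_n=\frac\rho{n+3}.
\]
Since $\sum p_n\rho^2/((n+2)(n+3))=(I_0+1)/2$, we have
\begin{equation}\label{eq:nu}
\nu_0=q\left(\frac12-\frac1M\right),\qquad\sum\nu_n=1-\zeta,\qquad\sum\nu_ny_n=\frac{M+1}{2M}(I_0+1)-\zeta.
\end{equation}

For $n\ne j$, write $p_n(H_j-H_n)W_n=\nu_n\Gamma_n$ with
\[
\Gamma_n=\frac{H_j-H_n}{j-n}\cdot\frac{M(n+2)W_n}\rho.
\]
By the inequality between the arithmetic and harmonic means, the first factor is at least $2/(M+n-1)$.
For $n\ge1$ we may use $M\ge2\rho$ to get
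\[
\Gamma_n\ge\frac{4(n+2)W_n}{2\rho+n-1}=\frac{4-8y+8y^2-v}{1+2y-v},\qquad y=y_n,\quad v=\frac4{n+3}\in(0,1].
\]
We claim that the last quotient is at least $C-\vartheta y$ for both pairs
\[
(\vartheta,C)=\left(0,\tfrac89\right)\qquad\text{and}\qquad(\vartheta,C)=\left(\tfrac13,\tfrac{13}{12}\right).
\]
After multiplication by the positive denominator, the difference is affine in $v$.
Its values at $v=0$ and $v=1$ are
\[
\begin{array}{lll}
8y^2-\frac{88}9y+\frac{28}9,&8y^2-\frac{88}9y+3&\text{for the first pair},\\[4pt]
\frac{26}3y^2-\frac{59}6y+\frac{35}{12},&\frac{26}3y^2-\frac{61}6y+3&\text{for the second pair}.
\end{array}
\]
All four discriminants are negative, which proves the claim.

For either pair, set
\[
\tau=H_j-\frac32+\vartheta\,\frac{M+1}{2M}>0,\qquad\phi=\frac1\rho-1+\frac\rho3>0.
\]
Keep the term $p_0H_jW_0=qH_j\phi$ exactly, and apply the claim to the terms with $n\ge1$.
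By \eqref{eq:Isums} and \eqref{eq:nu},
\[
\tau I_0-I_1\ge qH_j\phi+\frac{\vartheta\rho\nu_0}3+C(1-\zeta-\nu_0)+\vartheta\left(\zeta-\frac{M+1}{2M}\right)-\frac12.
\]
The right-hand side is affine in $q$; write it as $(1-q)G_0+qG_1$.
Since $a=qk<7q/3$, inequality \eqref{eq:criterion} follows once
\begin{equation}\label{eq:goal}
G_0\ge0\qquad\text{and}\qquad G_1>\frac{7\tau^2}{6t}(\rho-1).
\end{equation}

\proofstep{Choice of the pair.}
If $\zeta\le7/16$, take the first pair.
Then
\[
G_0=\frac{7-16\zeta}{18}\ge0,\qquad G_1=H_j\phi-\frac1{18}-\frac{8(\rho-1)}{9M}.
\]
If $\zeta>7/16$, take the second pair.
Then $G_0=\frac5{12}-\frac34\zeta-\frac1{6M}>0$ by \eqref{eq:constraints}, and
\[
G_1=H_j\phi-\frac1{18}-(\rho-1)\left(\frac{29}{36M}-\frac1{24}\right)+(\rho-2)\left(\frac1{72}-\frac1{18M}\right).
\]
In this case $\rho>7M/16>2$.
So the last term is positive, and $t\ge2\rho-1>(7j+6)/8$.

Thus \eqref{eq:goal} holds provided that
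\begin{equation}\label{eq:final}
H_j\phi-B(\rho-1)>\tfrac1{18},
\end{equation}
where $B$ is any common upper bound for
\[
\begin{aligned}
B_1&=\frac8{9M}+\frac{7(H_j-3/2)^2}{6\max\{10/3,\,j-1\}},\\
B_2&=\frac{29}{36M}-\frac1{24}+\frac{28}{3(7j+6)}\left(H_j-\frac43+\frac1{6M}\right)^2.
\end{aligned}
\]

\proofstep{The remaining numerical inequality.}
For $3\le j\le8$, the numbers $B_1$ and $B_2$ are explicit rationals, bounded in Table~\ref{tab:B}.
For $j\ge9$, the inequality $\log(j/16)\le\sqrt j/2-2$ gives
\[
H_j\le H_9+\log(j/9)<\tfrac12\sqrt j+1.41.
\]
Hence $H_j-\frac32<\frac12\sqrt{j-1}$, and $B_1<\frac8{99}+\frac7{24}<0.373$.
By the Cauchy--Schwarz inequality,
\[
\left(H_j-\frac43+\frac1{6M}\right)^2<\frac{(\sqrt j+0.19)^2}4<1.043\cdot\frac{7j+6}{28},
\]
so $B_2<\frac{29}{396}-\frac1{24}+\frac{1.043}3<0.380$.

Let $H=H_{\min\{j,9\}}$, and let $B$ be the larger of the two tabulated bounds.
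Minimization over $\rho>0$ shows that the left-hand side of \eqref{eq:final} is at least
\[
\Delta=2\sqrt{H(H/3-B)}-H+B.
\]
In every column $\Delta>0.06>1/18$.
This proves \eqref{eq:final}, and Lemma~\ref{lem:criterion} gives $A''(b)<0$.
The other assertions follow from \eqref{eq:region} and $A(-1+)=0$.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Bounds used for \eqref{eq:final}. Each entry is rounded in the direction of the stated inequality.}\label{tab:B}
\begin{tabular}{@{}lccccccc@{}}
\toprule
$j$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $\ge9$\\
\midrule
$B_1<$ & $0.217$ & $0.268$ & $0.306$ & $0.322$ & $0.332$ & $0.337$ & $0.373$\\
$B_2<$ & $0.218$ & $0.259$ & $0.290$ & $0.311$ & $0.326$ & $0.335$ & $0.380$\\
$\Delta>$ & $0.082$ & $0.069$ & $0.061$ & $0.073$ & $0.088$ & $0.106$ & $0.074$\\
\bottomrule
\end{tabular}
\end{table}

\section{Explicit bounds and endpoint asymptotics}\label{sec:bounds}
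\subsection{Bounds on the whole interval}
\begin{theorem}[Two-sided bounds]\label{thm:bounds}
For $-1<b\le0$,
\begin{align}
L&<t_b<L+4\log(2L+9),\label{eq:tbounds}\\
\frac{L-5}2&<A'(b)<\frac{L+1}2+2\log(2L+9),\label{eq:slopebounds}\\
\frac L2+1&<\frac{A(b)}\delta<\frac L2+1+2\log(2L+11).\label{eq:Abounds}
\end{align}
\end{theorem}
\begin{proof}
\proofstep{The upper bounds.}
Since $R\ge0$,
\[
\frac ka=\frac{\omega_1}Y\ge\frac1Y\left(\omega_1-\frac{s_0R}{1-s_0}\right)=\int\left(\frac{s-s_0}{1-s_0}\right)^2\frac{\psi(s)}{\psi_0}\dd s.
\]
We have $\psi_n/\psi_0\ge t^n/(n+1)!$ by \eqref{eq:ratios}.
The minimum over $\lambda$ of $\int_0^1(1-\lambda u)^2u^n\dd u$ is $1/((n+1)(n+2)^2)$.
As $t>3$, it follows that
\begin{equation}\label{eq:tupper}
\frac ka\ge\frac14+\sum_{n=1}^\infty\frac{t^n}{(n+4)!}>\frac{e^t}{t^4}.
\end{equation}
Also $k/a\le1+c/\delta=1/\delta$, so $t-4\log t<L$.
The number $T=L+4\log(2L+9)$ satisfies $4<T<2L+9$, hence $T-4\log T>L$.
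Therefore $t<T$.
The upper bound in \eqref{eq:slopebounds} follows from $2\rho\le t+1$.
Insert it in
\[
A(b)=\delta\int_0^\infty e^{-z}A'(\delta e^{-z}-1)\dd z
\]
and apply Jensen's inequality to get the upper bound in \eqref{eq:Abounds}.
In the same way, $\rho<L+5$ gives $a<\delta(L+6)$.

\proofstep{The lower bound for $t_b$.}
Since $k>1$, \eqref{eq:tlower} gives
\begin{equation}\label{eq:a-t}
2ae^t>t^3.
\end{equation}
The function $e^t/t^3$ increases for $t\ge3$.
So $t\le L$ would imply both $L>3$ and $L^3<2(L+6)$, which is impossible.

\proofstep{The lower bound for $A'$.}
The remaining inequalities are clear at $b=0$, so let $c>0$.
Put $\varepsilon=a/t$ and $\chi=(1-s)\psi$.
By \eqref{eq:ratios}, $t\chi\le-\chi'$ on $[0,1]$.
Hence $t\int\chi\dd s\le\psi(0)$ and $t\int s^2\chi\dd s\le2\int s\chi\dd s$.
Since $s_0\psi(0)=X=aR/c$, we obtain
\begin{equation}\label{eq:chi}
\frac{tJ}2\le\int s\chi\dd s=R+s_0\int\chi\dd s\le R\left(1+\frac\varepsilon c\right).
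\end{equation}
The numbers $r_n=\psi_n/((n+1)(n+2)(n+3))$ satisfy $(n+8)r_{n+1}\ge tr_n$, again by \eqref{eq:ratios}.
For $t\ge6$, summation gives
\[
\int s\chi\dd s=\sum(n+1)r_n\ge(t-6)\sum r_n=\frac{t-6}2\int s^2\psi\dd s\ge\frac{t-6}2\,\omega_1.
\]
Together with \eqref{eq:chi}, this yields $\rho-1=R/\omega_1\ge(t-6)/2-a/(2c)$.
For $L\ge7$ we have $a<c$, and the lower bound in \eqref{eq:slopebounds} follows.
For $L<7$ it follows from $\rho\ge1$.

\proofstep{The lower bound for $A$.}
By \eqref{eq:ode} and \eqref{eq:chi}, $\mathrm d\varepsilon/\mathrm db\ge c/(2(c+\varepsilon))$.
Wherever $\varepsilon-(1-b^2)/4$ is negative we have $c+\varepsilon\le1$, so this difference is nondecreasing there.
If it were negative at one point, it would stay below a negative constant as $b\downarrow-1$, contradicting $\varepsilon>0$.
Thus $t\le4a/(\delta(2-\delta))$.

For $L\le2$, the lower bound in \eqref{eq:Abounds} follows from $A(b)>2\delta$.
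Suppose $L>2$ and $a\le\delta(L+2)/2$.
Then $t\le2(L+2)/(2-\delta)<L+2.3$.
Now \eqref{eq:a-t} gives $(L+2)^2<e^{2.3}<10$, a contradiction.
\end{proof}

\subsection{The two endpoints}
For $T\ge1$, let
\[
\Psi(T)=\int_1^T\frac{(T-v)e^v}{v^3}\dd v.
\]
This function increases from $0$ to $\infty$.
Define $T_\delta$ by $\Psi(T_\delta)=1/\delta$.

\begin{theorem}[Endpoint asymptotics]\label{thm:asymptotics}
As $b\uparrow0$,
\[
A(b)=\astar+b-\frac{X_0}{2\astar Y_0}\,b^2+O(|b|^3),\qquad t_b=t_0+\frac{t_0}\astar\,b+O(b^2),
\]
where $t_0$, $X_0$, $Y_0$ are the values of $t_b$, $X$, $Y$ at $b=0$.
As $b\downarrow-1$,
\begin{equation}\label{eq:asymptotics}
A(b)=\frac\delta2\,T_\delta+O(\delta^2L^5),\qquad t_b=T_\delta+O(\delta L^5),
\end{equation}
and
\begin{equation}\label{eq:Tdelta}
T_\delta=L+3\log L+\frac{9\log L-6}L+O\left(\frac{(\log L)^2}{L^2}\right).
\end{equation}
\end{theorem}
\begin{proof}
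The expansions at $0$ follow from analyticity and \eqref{eq:ode}, since $R=0$ when $c=0$.

Let $b\downarrow-1$.
By Theorem~\ref{thm:bounds}, $\delta<a=O(\delta L)$ and $L<t=O(L)$.
With $r=s/(1-s)$ and $u=as-\delta$, we have $|u|\le a$ and
\[
(1-s)^2w(s)=-\frac1\pi s(1-s)r^u\sin(\pi u).
\]
For $a\le1/2$, $s(1-s)|r^u-1|=O(a)$ uniformly in $s$.
Hence
\[
e^{-a}(1-s)^2w(s)=s(1-s)(\delta-as)+O(a^2).
\]
By \eqref{eq:initial}, $D(0)=1+O(a)$ and $D'(0)=O(a)$.
Integrating \eqref{eq:spectral}, we get $D(1)=1+O(a)$ and, uniformly for $v\ge1$,
\[
\begin{aligned}
D'(v)&=\int s(\delta-as)e^{(1-s)v}\dd s+O(a+a^2e^v)\\
&=\frac{(\delta v-2a)e^v}{v^3}+O(a+a^2e^v).
\end{aligned}
\]
The equation $D'(t)=0$ now gives
\begin{equation}\label{eq:first}
\delta t-2a=O\bigl(t^3(ae^{-t}+a^2)\bigr)=O(\delta^2L^5).
\end{equation}
Integrate $D'$ over $[1,t]$, and use $D(t)=0$ and the first estimate in \eqref{eq:first}.
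This gives $\delta\Psi(t)=1+O(at+a^2e^t)$.
By \eqref{eq:tupper}, the error is $O(at^4)=O(\delta L^5)$.

The substitution $v=T-h$ and expansion of $(1-h/T)^{-3}$ show that
\[
\Psi(T)=\frac{e^T}{T^3}\left(1+\frac6T+O(T^{-2})\right),\qquad\frac{\Psi'(T)}{\Psi(T)}\to1\qquad(T\to\infty).
\]
The second relation gives $t=T_\delta+O(\delta L^5)$, and \eqref{eq:first} completes the proof of \eqref{eq:asymptotics}.
The first gives $T_\delta=L+3\log T_\delta-6/T_\delta+O(T_\delta^{-2})$, and iteration yields \eqref{eq:Tdelta}.
\end{proof}

\section{Further problems}\label{sec:problems}
The description of $A$ remains implicit.
We give neither a closed formula nor the certified numerical tables proposed in \cite[Section~9, Problem~3]{K}.
Two other questions are left open.
\begin{enumerate}
\item By \eqref{eq:ode}, $t_b/A(b)$ is strictly decreasing, whereas Theorem~\ref{thm:asymptotics} shows that $t_b$ is not monotone.
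Does $b\mapsto t_b$ have exactly one critical point?
\item For $a-b>7/3$ we control only the least zero of the density.
Is every positive zero except possibly the last one simple?
For $b=0$ this was observed numerically in \cite[Theorem~1.7(iv)]{BMP}.
The same computations show a new double zero near $a=5.988$, which indicates that some upper bound on $a$ is needed in Theorem~\ref{thm:contact}(iii).
\end{enumerate}

\end{document}
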